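\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}
\DeclareMathOperator{\divv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PC}{\mathscr{PC}}
\newcommand{\Dn}{\mathcal{D}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\begin{center}
{\bf\Large Continuity of weak solutions and the weak Harnack inequality\\[2pt] for evolution equations with an arbitrary memory kernel}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the memory kernels for which the De Giorgi--Nash--Moser estimates hold for subdiffusion equations with bounded measurable coefficients. All bounded weak solutions are continuous if and only if the kernel is of type $\PC$. They then satisfy an intrinsic H\"older estimate whose constant and exponent do not depend on the kernel. We also give necessary and sufficient conditions for ordinary H\"older continuity and, for every exponent, for the weak Harnack inequality. The proofs write solutions as limits of averages of solutions to classical parabolic equations.
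\end{abstract}

\section{Introduction and main results}

This paper deals with the interior regularity of weak solutions to
\begin{equation}\label{eq}
\partial_t[k*(u-u_0)]-\divv\big(A(t,x)Du\big)=f\quad\text{in }\Omega_T=(0,T)\times\Omega,
\end{equation}
where $\Omega\subset\R^N$, $N\ge1$, is a bounded domain, $*$ is convolution in time over $(0,t)$, and $D$ is the spatial gradient. The matrix $A$ is bounded and uniformly elliptic, with no regularity beyond measurability in either variable. The kernel $k\in L_{1,loc}([0,\infty))$ is always nonnegative, nonincreasing and not identically zero. It is of \emph{type $\PC$} if $k*l=1$ a.e.\ for some $l\in L_{1,loc}([0,\infty))$. In that case $l\ge0$. We extend $l$ by zero to negative times and put
\[
U(t)=\int_0^t l(s)\,ds,\qquad \omega_T(s)=\int_0^T|l(t)-l(t-s)|\,dt .
\]
Note that $\omega_T(s)\to0$ as $s\to0$. If $l$ is nonincreasing, then $U(s)\le\omega_T(s)\le2U(s)$ for $0<s\le T$.

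For $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$, Zacher proved H\"older continuity \cite{Zhol} and a weak Harnack inequality with the optimal range of exponents \cite{Zhar}. See \cite{ACV} for equations that are also nonlocal in space. Kubica, Ryszewska and Zacher \cite{KRZ1} obtained both estimates for the distributed order kernels
\begin{equation}\label{do}
k(t)=\int_0^1\frac{t^{-\alpha}}{\Gamma(1-\alpha)}\,d\mu(\alpha),
\end{equation}
where $\mu\neq0$ is the sum of finitely many point masses in $(0,1)$ and a nonnegative integrable density. The most general result known to us is in their sequel \cite{KRZ2}. There $k$ and $l$ are $C^1$ and nonincreasing, condition $(R_{p_0})$ below holds near zero for some $p_0>1$, and
\begin{equation}\label{K2}
-t\dot k(t)\ge c\,k(t)\quad\text{for small }t .
\end{equation}
Their H\"older theorem requires in addition an upper bound on $-\dot k$. The full Harnack inequality fails for $N\ge2$ already in the single order case \cite{DKSZ}; for $N=1$ see \cite{RZ}.

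We replace these sufficient conditions by necessary and sufficient ones. The two estimates turn out to require different things of the kernel. In particular, there are kernels for which all weak solutions are H\"older continuous although the weak Harnack inequality fails for every exponent.

We do not run an iteration of De Giorgi or Moser for \eqref{eq}. After Yosida regularisation, $u(t)$ is an average of solutions to \emph{classical} parabolic equations with coefficients $A(t-S_\sigma,x)$, where $S$ is a random increasing step function. The classical estimates ask only for measurability in time, so they hold uniformly in $S$ and can be averaged. Representations of this kind, by time-ordered products along a subordinator approximated by compound Poisson processes, are due to Kolokoltsov \cite{Ko}. For time-independent coefficients they reduce to the subordination principle \cite{Pr}, which was used to derive kernel bounds in \cite{CKKW,JK}. We prove the version needed for local weak solutions with rough coefficients. The regularised weak formulation is Zacher's \cite{Zbd,Zhar}. Moduli of continuity adapted to the kernel appear, for operators nonlocal in space, in \cite{KM}.

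Our assumptions on the data are as follows.
\begin{itemize}
\item[{\bf (H1)}] $A:\Omega_T\to\R^{N\times N}$ is measurable and $\sum_{i,j}|a_{ij}|^2\le\Lambda^2$.
\item[{\bf (H2)}] $(A\xi|\xi)\ge\nu|\xi|^2$ for all $\xi\in\R^N$, where $\nu>0$.
\item[{\bf (H3)}] $u_0\in L_2(\Omega)$ and $f\in L_1(\Omega_T)$.
\end{itemize}
A \emph{weak solution (supersolution)} is a function $u\in L_2((0,T);H^1(\Omega))$ such that
\begin{equation}\label{weak}
\int_{\Omega_T}\Big(-\eta_t\,[k*(u-u_0)]+(ADu|D\eta)\Big)=(\ge)\int_{\Omega_T}f\eta
\end{equation}
for all nonnegative $\eta\in C_c^\infty([0,T)\times\Omega)$. We use the same definition for $f\in L_2((0,T);H^{-1}(\Omega))$. In \cite{KRZ1,KRZ2} it is also required that $k*u$ be continuous in $L_2(\Omega)$ and vanish at $t=0$. We do not need this, and all our counterexamples have this property.

Let $B_r$ be the ball of radius $r$ about a fixed point, which we take as the origin. For $\delta\in(0,1)$, $\tau\ge1$ and $t_0\ge0$ we use the cylinders
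\[
Q_-=(t_0,t_0+\delta\rho)\times B_{\delta r},\qquad Q_+=(t_0+(2-\delta)\rho,t_0+2\rho)\times B_{\delta r},
\]
where $r,\rho>0$ are linked by
\begin{equation}\label{geo}
\tau^{-1}r^2\le U(\rho)\le\tau r^2 .
\end{equation}
By Lemma \ref{ker}(i), the cylinders of \cite{KRZ1,KRZ2} are of this form. For $p\ge1$, $\beta\in(0,1]$ and $K\ge1$ we consider two conditions on an interval $(0,t_*)$:
\begin{gather}
\Big(\frac1t\int_0^t l(s)^p\,ds\Big)^{1/p}\le K\,l(t)\quad\text{for a.a. }t\in(0,t_*),\tag{$R_p$}\\
U(s)\le K(s/t)^\beta\,U(t)\quad\text{for }0<s\le t<t_* .\tag{$S_\beta$}
\end{gather}
A prime on a Lebesgue exponent denotes the conjugate exponent. Put
\[
p_\beta=\frac{2+N\beta}{2+N\beta-2\beta},\qquad\text{so that}\qquad p_\beta'=\frac1\beta+\frac N2 .
\]
To measure $f$, fix $a\in(1,\infty)$ and $q\in[1,\infty]$ with $\frac1a+\frac N{2q}<1$. Let $h_\theta$ solve $h_\theta+\theta\,l*h_\theta=\theta l$. This kernel is nonnegative and has integral at most one. Set
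\[
[f]_r=r^{-N/q}\esup_{0<t<T}\Big(\big(h_{1/r^2}*\|f\|_{L_q(B_r)}^a\big)(t)\Big)^{1/a}.
\]
In particular $[f]_r\le C(N)\|f\|_{L_\infty}$.

\begin{theorem}\label{harnack}
Let $k$ be of type $\PC$ and assume (H1)--(H3). Let $r,\rho$ satisfy \eqref{geo}, and let $(R_p)$ and $(S_\beta)$ hold on $(0,2\rho)$. Let $u\ge0$ be a weak supersolution of \eqref{eq} in $(0,T)\times B_r$, $T=t_0+2\rho$, with $u_0\ge0$. Put $\mathcal I=\einf_{Q_+}u+r^2[f^-]_r$. If $p<p_\beta$, then
\begin{equation}\label{WH}
\Big(\frac1{|Q_-|}\int_{Q_-}u^p\Big)^{1/p}\le C\,\mathcal I .
\end{equation}
If $p>p_\beta$, then the endpoint estimate
\begin{equation}\label{WHend}
|\{u>\lambda\}\cap Q_-|\le C\,|Q_-|\,(\mathcal I/\lambda)^{p_\beta},\qquad\lambda>0,
\end{equation}
holds. In both cases $C=C(N,\nu,\Lambda,\delta,\tau,p,\beta,K,a,q)$.
\end{theorem}

The hypotheses for \eqref{WH} cannot be weakened, even for the Laplacian.

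\begin{theorem}\label{converse}
Let $k$ be of type $\PC$, $p>0$, $\delta\in(0,1)$ and $\tau\ge1$. Suppose there are $C,\rho_0>0$ with the following property. For each $\rho\le\rho_0$ there is an $r$ satisfying \eqref{geo} such that \eqref{WH} holds for all nonnegative weak supersolutions with $A=I$, $u_0=0$, $f=0$ and $t_0=0$. Then, on some interval $(0,t_*)$, condition $(R_{\max\{p,1\}})$ holds, and $(S_\beta)$ holds for some $\beta\in(0,1]$ with $p<p_\beta$.
\end{theorem}

Continuity, in contrast, needs nothing beyond the $\PC$ property.

\begin{theorem}\label{holder}
There are $\gamma\in(0,1)$ and $C>0$, depending only on $N,\nu,\Lambda,a,q$, such that the following holds for every kernel of type $\PC$. Assume (H1)--(H3), and let $u$ be a bounded weak solution of \eqref{eq} in $(0,T)\times B_r$ with $u_0\in L_\infty(B_r)$ and $[f]_r<\infty$. Let $\rho\in(0,T)$ satisfy $r^2\le U(\rho)$. Then, after modification on a null set,
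\begin{equation}\label{H}
|u(t,x)-u(s,y)|\le C\Big(\frac{|x-y|+\omega_T(|t-s|)^{1/2}}{r}\Big)^{\gamma}\Big(\|u\|_{L_\infty}+\|u_0\|_{L_\infty}+r^2[f]_r\Big)
\end{equation}
for all $t,s\in[\rho,T]$ and $x,y\in B_{r/2}$.
\end{theorem}

The exponent $\gamma$ is that of the classical parabolic estimate, (P3) below, with no loss. Our last theorem says exactly when solutions are continuous or H\"older continuous.

\begin{theorem}\label{char}
Let $\mathcal S(k)$ be the family of all bounded weak solutions of \eqref{eq} with $f=0$ and bounded $u_0$, where $T$ and $\Omega$ are arbitrary and $A$ satisfies (H1), (H2) for some $\nu,\Lambda$.
\begin{itemize}
\item[(i)] Every member of $\mathcal S(k)$ has a continuous representative if and only if $k$ is of type $\PC$.
\item[(ii)] Every member of $\mathcal S(k)$ has a locally H\"older continuous representative if and only if $k$ is of type $\PC$ and for each $T$ there is $\ve>0$ with $\omega_T(s)=O(s^\ve)$ as $s\to0$. For nonincreasing $l$, the last condition means that $l\in L_p((0,1))$ for some $p>1$.
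\item[(iii)] Under the condition in (ii), every weak solution with bounded $u_0$ and $f$ is locally H\"older continuous, without being assumed bounded.
\end{itemize}
\end{theorem}

These results contain the weak Harnack and H\"older theorems of \cite{KRZ1,KRZ2}, including the unbounded right-hand sides of \cite{KRZ2}; see Remarks \ref{mono} and \ref{ex}. They are simplest when $l$ is nonincreasing. Let $\beta_*$ be the supremum of all $\beta$ for which $(S_\beta)$ holds near zero, and $\beta_*=0$ if there is none. Then \emph{\eqref{WH} holds uniformly on small scales if and only if $\beta_*>0$ and $p<p_{\beta_*}$.} Here are four examples, with $\lambda_j=2^{2^j}$.
\begin{enumerate}
\item For \eqref{do}, $\beta_*=\max\operatorname{supp}\mu$. So the range of exponents in \cite{KRZ1} is optimal for every $\mu$. If $\mu$ has an atom at $\beta_*$, as in the single order and multi-term cases, \eqref{WHend} holds at the critical exponent.
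\item For $k(t)=\sum_{j\ge1}2^{-j}\lambda_je^{-\lambda_jt}$, condition \eqref{K2} fails, yet \eqref{WH} holds for all $p<1+2/N$.
\item For $k(t)=\sum_{j\ge1}\lambda_j^{1/2}e^{-\lambda_jt}$, solutions are H\"older continuous, but \eqref{WH} fails for every $p>0$.
\item For $k(t)=\int_t^\infty s^{-1}e^{-s}ds$, bounded solutions are H\"older continuous in $x$ and have modulus $|\log s|^{-\gamma/2}$ in time. They need not be H\"older continuous in time.
\end{enumerate}
A substitute for \eqref{WH} that is valid for all $\PC$ kernels is given in Theorem \ref{all}.

Section 2 collects facts on the kernels and proves the representation formula. Theorems \ref{harnack} and \ref{converse} are proved in Section 3, and Theorems \ref{holder} and \ref{char} in Section 4.

\section{Preliminaries}

Until Section \ref{secchar}, $k$ is of type $\PC$. The constants $c,C$ may change from line to line.

\subsection{Properties of the kernels}

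By \cite[Theorem 2.2]{CN}, $l$ is completely positive. This means that for $\theta\ge0$ the solution $r_\theta$ of $r_\theta+\theta\,l*r_\theta=l$ and the solution $s_\theta$ of $s_\theta+\theta\,l*s_\theta=1$ are nonnegative. We have $h_\theta=\theta r_\theta$ and $s_\theta=1-1*h_\theta$. Thus $s_\theta$ is nonincreasing, whence $s_\theta(1+\theta U)\le1$ and
\begin{equation}\label{mass}
1-\frac1{1+\theta U(t)}\le\int_0^th_\theta\le1 .
\end{equation}
Since $U(t)>0$ for $t>0$, the kernels $h_\theta$ form an approximate identity as $\theta\to\infty$.

\begin{lemma}\label{ker}
\begin{itemize}
\item[(i)] $t\le(1*k)(t)\,U(t)\le2t$, and $U(\lambda t)\ge\frac\lambda2U(t)$ for $0<\lambda\le1$.
\item[(ii)] For $0\le\theta<\vartheta$ we have $r_\theta=\vartheta^{-1}\sum_{j\ge1}(1-\theta/\vartheta)^{j-1}h_\vartheta^{*j}$. In particular, $h_\theta$ is the convolution of $h_\vartheta$ with a positive measure of mass at most one.
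\item[(iii)] If $\theta U(\rho)\ge1$ and $p\ge1$, then $\|r_\theta\|_{L_p(\R_+)}\le2\|l\|_{L_p((0,\rho))}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The integral of $k(s_1)l(s_2)$ over the triangle $\{s_1,s_2>0,\ s_1+s_2<t\}$ equals $t$. The square $(0,t)^2$ lies between the triangles for $t$ and $2t$. This gives the first claim, and then $U(\lambda t)\ge\lambda t/(1*k)(t)\ge\lambda U(t)/2$.

(ii) By (i), the Laplace transforms exist. With $\phi(\lambda)=\lambda\hat k(\lambda)=1/\hat l(\lambda)$ we have $\hat r_\theta=1/(\theta+\phi)$, and the formula is a geometric series.

(iii) Let $g=r_\theta\mathbf 1_{(0,\rho)}\le l$. Since $(k+\theta)*r_\theta=1$, the function $(k+\theta)*g$ is at most one, and it equals one on $(0,\rho)$. On $(\rho,\infty)$ it is nonincreasing, and by \eqref{mass} it is at least $\int_0^\rho h_\theta\ge1/2$. Hence $(k+\theta)*g=1-1*\varpi$ a.e.\ for a positive measure $\varpi$ of mass at most $1/2$. Convolving with $r_\theta$ and differentiating gives $r_\theta=g+\varpi*r_\theta$. So $r_\theta=\sum_{j\ge0}\varpi^{*j}*g$, and the claim follows.
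\end{proof}

\begin{lemma}\label{hp}
Let $\tau^{-1}\le U(1)\le\tau$, and let $(R_p)$, $(S_\beta)$ hold on $(0,2)$. Then
\[
\|h_\theta\|_{L_p(\R_+)}\le C(K,\tau,\beta)\,(1+\theta)^{1/(\beta p')},\qquad\theta>0 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{ker}(ii) we may assume $\theta\ge1/U(1)$. Choose $t\le1$ with $\theta U(t)=1$. Averaging $(R_p)$ over $(t,2t)$ and using $U(2t)\le4U(t)$, we get $\|l\|_{L_p((0,t))}\le8Kt^{-1/p'}U(t)$. So $\|h_\theta\|_{L_p}\le16Kt^{-1/p'}$ by Lemma \ref{ker}(iii). Finally, $(S_\beta)$ gives $1/\theta\le K\tau t^\beta$.
\end{proof}

A single kernel has no scaling, but the class $\PC$ does. The function $u(\rho t,rx)$ solves \eqref{eq} with the same $\nu,\Lambda$, right-hand side $r^2f(\rho t,rx)$, and the pair of kernels $r^2k(\rho t)$, $\rho r^{-2}l(\rho t)$. The new $U$, $\omega_{T/\rho}$ and $[f]_1$ are $r^{-2}U(\rho\,\cdot)$, $r^{-2}\omega_T(\rho\,\cdot)$ and $r^2[f]_r$. The constant in $(R_p)$ and $(S_\beta)$ is unchanged. \emph{We may therefore take $r=\rho=1$ in Theorems \ref{harnack} and \ref{holder}.}

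\begin{remark}\label{mono}
Let $l$ be nonincreasing and let $(S_\beta)$ hold near zero. Then $l(s)\le U(s)/s\le Ks^{\beta-1}t^{-\beta}U(t)$ for small $s\le t$. With $M=(2K)^{1/\beta}$ we also have $U(t)\le U(Mt)-U(t)\le Mt\,l(t)$. Hence $(R_p)$ holds near zero for all $1\le p<1/(1-\beta)$, a range that goes beyond $p_\beta$. This justifies the criterion in terms of $\beta_*$.

For any $l$, condition $(R_{p_0})$ with $p_0>1$ gives $\|l\|_{L_{p_0}((0,t))}\le Ct^{-1/p_0'}U(t)$, as in the last proof. By H\"older's inequality, $(S_\beta)$ holds with $\beta=1/p_0'$, and $p<p_\beta$ is the range in \cite{KRZ2}. That paper allows $f\in L_{q_1}(L_{q_2})$ with $p_0'/q_1+N/(2q_2)<1$. Take $q=q_2$ and $a=q_1/p_0'$, or $a$ large if $q_1=\infty$. Under \eqref{geo}, Lemma \ref{hp} and H\"older's inequality give $[f]_r\le Cr^{-N/q_2}\rho^{-1/q_1}\|f\|_{L_{q_1}(L_{q_2})}$.
\end{remark}

\begin{remark}\label{ex}
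In Examples 1--4, $k$ is completely monotone and unbounded. So it is of type $\PC$ with completely monotone $l$ \cite[Chapter 5, Theorem 5.4]{GLS}. We compute $U$ for small $t$ from Lemma \ref{ker}(i).

In Example 1, $1/U(t)\asymp\int t^{-\alpha}d\mu$. If $\mu([\beta,1])>0$, this is comparable to $\int_{[\beta,1]}t^{-\alpha}d\mu$, which gives $(S_\beta)$. Otherwise it is $o(t^{-\beta})$, and $(S_\beta)$ fails. In Example 2, $U(t)\asymp t\log(1/t)$, while $-t\dot k/k\to0$ along $t=\lambda_j^{-3/2}$. In Example 3, $U(t)\asymp\min\{\lambda_j^{-1/2},\lambda_jt\}$ on $[\lambda_j^{-2},\lambda_j^{-1}]$. Thus $U(t)\le Ct^{1/3}$, but $\beta_*=0$. In Example 4, $U(t)\asymp1/\log(1/t)$.
\end{remark}

\subsection{The Yosida approximation and the Dirichlet problem}

From now on $\|\cdot\|_m$ is the norm of $L_m(B_1)$, $X=L_2((0,T);H_0^1(B_1))$, and $\cA(t)=-\divv(A(t,\cdot)D\,\cdot)$ with Dirichlet condition on $\partial B_1$. For $n\in\mathbb N$ put
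\[
k_n=k*h_n=ns_n,\qquad \Dn v=\partial_t(k_n*v)=n(v-h_n*v).
\]
By \eqref{mass}, $\int v\,\Dn v\,dx\,dt\ge0$. Inserting $\eta(t,x)=\int_0^\infty h_n(s)\varphi(t+s,x)\,ds$ with $0\le\varphi\in C_c^\infty(\Omega_T)$ in \eqref{weak}, we see that a weak solution (supersolution) satisfies
\begin{equation}\label{reg}
\Dn u-\divv\big(h_n*[ADu]\big)=(\ge)\;k_nu_0+h_n*f
\end{equation}
in the sense of distributions. It also follows from \eqref{weak} that the data $(u_0,f)$ can be replaced by $(0,f+ku_0)$. So a supersolution with $u_0\ge0$ is also a supersolution with $u_0=0$.

\begin{lemma}\label{dir}
Let $0\le b\in L_\infty((0,T)\times B_1)$.
\begin{itemize}
\item[(i)] Let $g_n\to g$ in $X'$. There is a unique $w_n\in X$ with $(\Dn+\cA+b)w_n=g_n$, and $\nu\int|Dw_n|^2\le\langle g_n,w_n\rangle$. Moreover $w_n\to w$ in $X$, where $w$ is the unique weak solution in $X$ with $u_0=0$ and $f=g-bw$.
\item[(ii)] If $y$ is a weak supersolution with $u_0=0$ and $f=-by$, and $y^-\in X$, then $y\ge0$.
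\end{itemize}
\end{lemma}

\begin{proof}
(i) The Lax--Milgram lemma in $X$ gives $w_n$ and the bound. Since $k_n\to k$ in $L_1((0,T))$, every weak limit point of $(w_n)$ is a weak solution. If $w\in X$ is any weak solution, then $\Dn w=h_n*(g-\cA w-bw)$ by \eqref{reg}. So $(\Dn+\cA+b)(w-w_n)\to0$ in $X'$, and $w_n\to w$ in $X$.

(ii) Test \eqref{reg} with $y^-$. We have $\int y^-\Dn y=-\int y^-\Dn y^--n\int y^-(h_n*y^+)\le0$. Letting $n\to\infty$ gives $\nu\int|Dy^-|^2\le0$.
\end{proof}

For $b=0$ we write $w=Gg$ and call $G$ the Green operator. By (ii), it preserves positivity.

\subsection{Estimates for classical parabolic equations}

Let $\mathsf A(\sigma,x)$ satisfy (H1), (H2), and consider weak solutions $V\in C(L_2)\cap L_2(H^1)$ of
\begin{equation}\label{par}
\partial_\sigma V-\divv(\mathsf ADV)=\mathsf f,\qquad x\in B_1 .
\end{equation}
Let $P$ be the solution operator of the Dirichlet problem with $\mathsf f=0$ over a time interval of length $d$. Besides the weak maximum principle and the energy inequality, we use the following facts. The constants depend only on $N,\nu,\Lambda$ and the parameters shown.
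\begin{itemize}
\item[(P1)] $P$ is a positive contraction on each $L_m(B_1)$. There is $c_0\in(0,1]$ such that
\[
\|P\|_{L_{m_1}\to L_{m_2}}\le Cd^{-\frac N2(\frac1{m_1}-\frac1{m_2})}e^{-c_0d},\qquad1\le m_1\le m_2\le\infty .
\]
\item[(P2)] If $\delta,\ve\in(0,1)$, $\ve\le d\le1/\ve$ and $g\ge0$, then $Pg\ge c(\delta,\ve)\int_{B_\delta}g$ on $B_\delta$.
\item[(P3)] There are $\gamma(a,q)\in(0,1)$ and $C(a,q)$ such that a bounded solution in $(-1,0)\times B_1$ satisfies
\[
|V(\sigma,x)-V(\varsigma,y)|\le C\big(|x-y|+|\sigma-\varsigma|^{1/2}\big)^\gamma\big(\|V\|_{L_\infty}+\|\mathsf f\|_{L_a(L_q)}\big)\quad\text{on }[-\tfrac14,0]\times B_{1/2}.
\]
\item[(P4)] If $\mathsf f=0$ in $(-1,0)\times B_{3/4}$, then $\|V(0)\|_{L_\infty(B_{1/2})}\le C\|V\|_{L_2((-1,0)\times B_{3/4})}$.
\end{itemize}
(P1) and (P2) follow from Aronson's bounds for the Green function and its reproducing property \cite{Ar}. The exponential factor comes from the decay in $L_2$ given by Poincar\'e's inequality. For (P3) and (P4) see \cite[Chapter III, Theorems 10.1 and 8.1]{LSU}.

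\subsection{A representation formula}

Fix $n$. We use Borel representatives and extend functions of $t$ by zero to $[-\infty,0]$, except that $A$ is extended by $\nu I$. Let $e_0,e_1,\dots$ and $\xi_1,\xi_2,\dots$ be independent random variables. Each $e_j$ has density $ne^{-n\sigma}$ on $(0,\infty)$. Each $\xi_j$ has density $h_n$ on $(0,\infty)$ and equals $\infty$ with the remaining probability. Put
\[
\sigma_j=e_0+\dots+e_{j-1},\qquad S_\sigma=\xi_1+\dots+\xi_j\quad\text{for }\sigma_j\le\sigma<\sigma_{j+1},\quad j\ge0 .
\]
On $[0,\infty)$ the law of $S_\sigma$ is $\pi^n_\sigma=e^{-n\sigma}\sum_{j\ge0}\frac{(n\sigma)^j}{j!}h_n^{*j}$, with $h_n^{*0}=\delta_0$. These measures form a convolution semigroup in $\sigma$. Integrating the series and using Lemma \ref{ker}(ii), we obtain for $\varphi\ge0$ and $\theta>0$
\begin{gather}
\int_0^\infty\pi^n_\sigma\,d\sigma=\frac1n\delta_0+l\,dt,\qquad \E\int_0^\infty(h_n*\varphi)(t-S_\sigma)\,d\sigma=(l*\varphi)(t),\label{occ0}\\
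\E\int_0^\infty\theta e^{-\theta\sigma}(h_n*\varphi)(t-S_\sigma)\,d\sigma=(h_{\tilde\theta}*\varphi)(t),\qquad\tilde\theta=\frac{n\theta}{n+\theta}<\theta .\label{occ}
\end{gather}

Suppose that $w\in L_2((0,T);H^1(B_1))$ and $F\in X'$ satisfy
\begin{equation}\label{eqn}
\Dn w-\divv(ADw)=F .
\end{equation}
Put $z(t)=w(t)+\cA(t)^{-1}(\Dn w)(t)$. Then $z\in L_2((0,T);H^1(B_1))$, and $z(t)$ solves $-\divv(A(t)Dz)=F(t)$ with the boundary values of $w(t)$.

For $t\in(0,T)$ let $t_j=t-S_{\sigma_j}$. For $j\ge1$ the law of $t_j$ on $(0,T)$ is absolutely continuous. So for a.a.\ $t$, the points $t_j$ almost surely avoid any given null subset of $(0,T)$. Almost surely there is a first index $J$ with $t_J\le0$. We define a random function $V=V^t$ on $(-\infty,0]$ by $V(\sigma)=0$ for $\sigma\le-\sigma_J$ and, successively for $j=J-1,\dots,0$,
\begin{equation}\label{defV}
V(\sigma)=z(t_j)+e^{-(\sigma+\sigma_{j+1})\cA(t_j)}\big(V(-\sigma_{j+1})-z(t_j)\big),\qquad-\sigma_{j+1}\le\sigma\le-\sigma_j .
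\end{equation}
Thus $V$ is a weak solution of the classical equation \eqref{par} on $(-\infty,0)\times B_1$. At time $-\sigma$ its coefficient is $A(t-S_\sigma)$, its source is $F(t-S_\sigma)$, and its boundary values are those of $w(t-S_\sigma)$.

\begin{lemma}\label{rep}
For a.a.\ $t\in(0,T)$ and all $j\ge0$ we have $\E V^t(-\sigma_j)=(h_n^{*j}*w)(t)$ in $L_2(B_1)$. In particular, $w(t)=\E V^t(0)$.
\end{lemma}

\begin{proof}
Let $V_j=V(-\sigma_j)$, so that
\begin{equation}\label{rec}
V_j=z(t_j)+e^{-e_j\cA(t_j)}\big(V_{j+1}-z(t_j)\big).
\end{equation}
The resolvents of $\cA(t)$ are strongly measurable in $t$, hence so are the semigroups, and $V_j$ is measurable. By \eqref{rec}, $\|V_0\|_2\le2\sum_j\|z(t_j)\|_2$. The expectation of this sum is $2(\|z\|_2+nl*\|z\|_2)(t)$. Hence $\bar w(t)=\E V^t(0)$ belongs to $L_2((0,T)\times B_1)$.

Now $V_j$ is the same function of $(t_j;e_j,\xi_{j+1},\dots)$ as $V_0$ is of $(t;e_0,\xi_1,\dots)$. By independence, $\E V_j=\E\bar w(t_j)=(h_n^{*j}*\bar w)(t)$. Since $V_1$ is independent of $e_0$, taking expectations in \eqref{rec} with $j=0$ gives
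\[
\bar w(t)-z(t)=n\big(n+\cA(t)\big)^{-1}\big((h_n*\bar w)(t)-z(t)\big).
\]
The function $w$ satisfies the same equation, because $\cA(w-z)=-n(w-h_n*w)$. So $\varphi=\|w-\bar w\|_2$ satisfies $\varphi\le h_n*\varphi$, and hence $\varphi\le h_n^{*j}*\varphi$ for every $j$. As $\sum_{j\ge1}h_n^{*j}=nl\in L_1((0,T))$, it follows that $\varphi=0$.
\end{proof}

Let $P_\sigma$ be the Dirichlet solution operator of this random equation from time $-\sigma$ to time $0$. It satisfies (P1) and (P2) with $d=\sigma$ and nonrandom constants. If $w\in X$ and $F\in L_2((0,T)\times B_1)$, Lemma \ref{rep} and Duhamel's formula give
\begin{equation}\label{duh}
w(t)=\E\int_0^\infty P_\sigma F(t-S_\sigma)\,d\sigma .
\end{equation}

We record two inequalities for source terms. Since $a'N/(2q)<1$, H\"older's inequality gives
\begin{equation}\label{src1}
\int_0^\infty\sigma^{-\frac N{2q}}e^{-c_0\sigma}\varphi(\sigma)\,d\sigma\le C\Big(\int_0^\infty c_0e^{-c_0\sigma}\varphi(\sigma)^a\,d\sigma\Big)^{1/a},\qquad\varphi\ge0 .
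\end{equation}
Also $\|h_n*g\|_q^a\le h_n*\|g\|_q^a$. So \eqref{occ}, Lemma \ref{ker}(ii) and $c_0\le1$ give, for a.a.\ $t$,
\begin{equation}\label{src2}
\E\int_0^\infty c_0e^{-c_0\sigma}\|(h_n*g)(t-S_\sigma)\|_q^a\,d\sigma\le[g]_1^a .
\end{equation}

\section{Proof of the weak Harnack inequality}

\subsection{Estimates for the Green operator}

We apply \eqref{duh} to the approximations $w_n$ of $Gg$ from Lemma \ref{dir}, with $g_n=h_n*g$ for upper bounds and $g_n=g$ for the lower bound. A subsequence of $(w_n)$ converges to $Gg$ a.e., so it suffices to prove each bound for $w_n$, uniformly in $n$.

\begin{lemma}\label{bdd}
\begin{itemize}
\item[(i)] For bounded $g$ we have $\|Gg\|_{L_\infty}\le C[g]_1$, and $\|Gg(t)\|_m\le(l*\|g\|_m)(t)$ for $m=1,\infty$.
\item[(ii)] If $u_0$ is bounded, $f\in L_1$ and $[f]_1<\infty$, then \eqref{eq} has a weak solution $w\in X$ with $|w|\le\|u_0\|_\infty+C[f]_1$. It is nonnegative if $u_0$ and $f$ are.
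\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{duh} and (P1), together with \eqref{src1}, \eqref{src2} for the first bound and \eqref{occ0} for the second. For (ii) let $g_j=\min\{k,j\}u_0+\max\{-j,\min\{f,j\}\}$. By (i) and $l*k=1$, the functions $Gg_j$ obey the asserted bound. They are bounded in $X$, since $\nu\int|DGg_j|^2\le\int g_j\,Gg_j$ and $g_j\to ku_0+f$ in $L_1$. Take a weak limit point.
\end{proof}

\begin{theorem}\label{green}
Let $r=\rho=1$, $T=t_0+2$, and assume the hypotheses of Lemma \ref{hp}. Let $0\le g\in L_2((0,T)\times B_1)$ vanish outside $Q_-$ and have integral one. Then
\begin{itemize}
\item[(i)] $\|Gg\|_{L_p((0,T)\times B_1)}\le C$ if $p<p_\beta$;
\item[(ii)] $|\{Gg>\lambda\}|\le C\lambda^{-p_\beta}$ for all $\lambda>0$ if $p>p_\beta$;
\item[(iii)] $Gg\ge c$ a.e.\ in $Q_+$.
\end{itemize}
The constants $c,C>0$ depend only on $N,\nu,\Lambda,\delta,\tau,p,\beta,K$.
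\end{theorem}

\begin{proof}
Put $\bar g(t)=\|g(t)\|_1$.

{\bf Upper bounds.} Split the integral in \eqref{duh} to write $w_n=\sum_{i\ge0}w^i$, where $w^0$ comes from $\sigma\ge1$ and $w^i$, $i\ge1$, from $2^{-i}\le\sigma<2^{1-i}$. Let $\theta_i=c_02^i$ and $m\in\{1,p\}$. On the $i$-th range, (P1) gives $\|P_\sigma\|_{L_1\to L_m}\le C2^{iN/(2m')}e^{-\theta_i\sigma}$. By \eqref{occ},
\[
\|w^i(t)\|_m\le C2^{i(\frac N{2m'}-1)}(h_{\tilde\theta_i}*\bar g)(t).
\]
Young's inequality and Lemma \ref{hp} now give
\[
\|w^i\|_{L_1}\le C2^{-i},\qquad\|w^i\|_{L_p}\le C2^{i\kappa},\qquad\kappa=\frac{p_\beta'}{p'}-1 .
\]
If $p<p_\beta$, then $\kappa<0$ and (i) follows. If $p>p_\beta$, then $\kappa>0$. Splitting the sum at an index $j$ and using Chebyshev's inequality, we get
\[
|\{w_n>\lambda\}|\le C\lambda^{-p}2^{j\kappa p}+C\lambda^{-1}2^{-j}.
\]
For $\lambda>1$ choose $2^j\asymp\lambda^{p_\beta-1}$ and note that $(p_\beta-1)\kappa p=p-p_\beta$. For $\lambda\le1$ use $\|w_n\|_{L_1}\le C$. This proves (ii).

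{\bf Lower bound.} By $(R_p)$ and Lemma \ref{ker}(i), $l(t)\ge U(t)/(Kt)\ge c_1:=1/(4K\tau)$ a.e.\ in $(0,2)$. For an interval $I$ put $\Pi^I=\int_I\pi^n_\sigma\,d\sigma$, and let $\Pi=\frac1n\delta_0+l\,dt$. By \eqref{occ0} and the semigroup property, $\int_0^\infty\sigma\pi^n_\sigma\,d\sigma=\Pi*\Pi$. Also $\Pi([0,2])\le1+4\tau$. For $I=(\ve,1/\ve)$ we therefore have
\[
(\Pi-\Pi^I)([0,2])\le\ve+\ve(1+4\tau)^2 .
\]
On $(0,\infty)$ the measure $\Pi^I$ has a density $\ell\le l$. Let $d=2-2\delta$. By the last inequality we can fix $\ve=\ve(\delta,\tau,K)$ such that $\ell\ge c_1/2$ on $(0,2)$ outside a set of measure at most $d/4$. Then
\[
(\ell*\ell)(t)\ge\frac{c_1^2}4\Big(t-\frac d2\Big)\ge\frac{c_1^2d}8,\qquad d\le t\le2 .
\]
With $2I=(2\ve,2/\ve)$, the semigroup property gives $\Pi^{2I}\ge\ve\,\Pi^I*\Pi^I\ge\ve(\ell*\ell)\,dt$. A time in $Q_+$ and a time in $Q_-$ differ by a number in $(d,2)$. Hence, by \eqref{duh} and (P2),
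\[
w_n(t,x)\ge c\,(\Pi^{2I}*\bar g)(t)\ge c\,\ve c_1^2d/8\qquad\text{a.e.\ in }Q_+ .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{harnack}}

Let $r=\rho=1$ and $[f^-]_1<\infty$. We add to $u$ the solution from Lemma \ref{bdd}(ii) with data $(0,f^-)$, which lies between $0$ and $C[f^-]_1$. So we may assume that $f=0$ and $u_0=0$.

We approximate $u$ on $Q_-$ by potentials, using a penalised form of classical balayage. Let $b=j\mathbf 1_{Q_-}$, and let $w_j\in X$ be the weak solution with zero initial datum and right-hand side $g_j=b(u-w_j)$, given by Lemma \ref{dir}(i). Then $y=u-w_j$ is a supersolution with right-hand side $-by$. Also $y^-\in X$, because $0\le y^-\le w_j^+$. By Lemma \ref{dir}(ii), $w_j\le u$. Thus $g_j\ge0$ and $w_j=Gg_j$, and Theorem \ref{green}(iii) yields
\[
c\,\|g_j\|_{L_1}\le\einf_{Q_+}w_j\le\einf_{Q_+}u .
\]
In particular, $\|u-w_j\|_{L_1(Q_-)}=\|g_j\|_{L_1}/j\to0$. Now \eqref{WH} and \eqref{WHend} follow from Theorem \ref{green}(i), (ii) and Fatou's lemma. \qed

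\subsection{Necessity of the conditions}

\begin{proof}[Proof of Theorem \ref{converse}]
{\bf Condition $(R_{\max\{p,1\}})$.} For bounded $g=g(t)\ge0$, the function $l*g$ is a continuous nonnegative supersolution. Put $m(t)=(\frac1t\int_0^tl^p)^{1/p}$. Take $g=\ve^{-1}\mathbf 1_{(0,\ve)}$ in \eqref{WH} and let $\ve\to0$. By Lebesgue's differentiation theorem and Fatou's lemma, for $\rho\le\rho_0$,
\begin{equation}\label{n1}
m(\delta\rho)\le C\,l(t)\qquad\text{for a.a. }t\in((2-\delta)\rho,2\rho).
\end{equation}
We claim that
\begin{equation}\label{n2}
m(t)\ge c\,U(t)/t,\qquad0<t\le2\rho_0 .
\end{equation}
For $p\ge1$ this is Jensen's inequality. Let $p<1$ and $t=2\rho$. By Chebyshev's inequality, the set
\[
E=\{s\in(0,\delta\rho/2):\ l(2\rho-s)\le(8/\delta)^{1/p}m(2\rho)\}
\]
has measure at least $\delta\rho/4$. The function $u=l*\mathbf 1_E$ satisfies $u(2\rho)\le C\rho\,m(2\rho)$. On $(0,\delta\rho)$ it is at most $U(\rho)$, and its mean there is at least $\frac14U(\delta\rho/2)\ge cU(\rho)$. So the mean of $u^p$ is at least $cU(\rho)^p$. Now \eqref{WH} gives \eqref{n2}.

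From \eqref{n1}, \eqref{n2} and Lemma \ref{ker}(i) we get $t\,l(t)\ge cU(t)$ a.e.\ in $(0,2\rho_0)$, which is $(R_1)$. Integrating $(\log U)'\ge c/t$ gives $(S_\beta)$ with $\beta=\min\{c,1\}$. Since $p_\beta>1$, this settles the case $p\le1$. For $p>1$, averaging \eqref{n1} in $t$ gives $m(s)\le CU(s)/s$ for $s\le\delta\rho_0$. Together with $(R_1)$, this is $(R_p)$.

{\bf Condition $(S_\beta)$ for $p>1$.} As in \cite{Zhar}, we test the inequality on approximate fundamental solutions. Fix $\psi\in C_c^\infty(B_1)$ with $0\le\psi\le1$ and $\psi=1$ near $0$. Let $C_1=\|\Delta\psi\|_\infty$ and $M=\max\{4,2/\delta,4C_1\tau/\delta^2\}$. For $j\ge1$ choose $\rho_j$ with $U(\rho_j)=M^{-j}U(\rho_0)$. By Lemma \ref{ker}(i),
\begin{equation}\label{n3}
\rho_j\le2M^{i-j}\rho_i,\qquad0\le i\le j .
\end{equation}
Put
\[
d_j=2\sqrt{C_1U(\rho_j)},\qquad E_j=(\rho_{j+1},\rho_j)\times B_{d_j},\qquad a_j=\big(U(\rho_j)^{p'-N/2}/\rho_j\big)^{p-1}.
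\]
Fix $i\ge0$, and take $\rho=\rho_i$ with the corresponding $r$. By the choice of $M$, the disjoint sets $E_j$, $j>i$, lie in $Q_-$. Let $g\ge0$ be bounded, of integral one, and supported in $(0,\ve)\times B_\ve$. Let $w=Gg$, where $G$ is now the Green operator for $A=I$ in $(0,2\rho)\times B_r$. By Lemma \ref{bdd}(i), $\int_0^t\int_{B_r}w\le U(t)$. Hence $\einf_{Q_+}w\le U(2\rho)/|Q_+|$, and \eqref{WH} gives
\[
\int_{Q_-}w^p\le Ca_i .
\]
For $j>i$ let $\psi_j=\psi(\cdot/d_j)$. The equation gives $\int w\psi_j\,dx=l*\int(g\psi_j+w\Delta\psi_j)\,dx$. So, if $\ve$ is small enough in terms of $j$,
\[
\int_0^{\rho_j}\!\!\int w\psi_j\ge U(\rho_j-\ve)-C_1d_j^{-2}U(\rho_j)^2\ge\tfrac12U(\rho_j).
\]
The times before $\rho_{j+1}$ contribute at most $U(\rho_{j+1})\le U(\rho_j)/4$. Thus $\int_{E_j}w\ge U(\rho_j)/4$, and $\int_{E_j}w^p\ge ca_j$ by H\"older's inequality. Letting $\ve\to0$, we obtain
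\[
\Sigma_i:=\sum_{j>i}a_j\le Ca_i\qquad\text{for all }i\ge0 .
\]
Since $a_i=\Sigma_{i-1}-\Sigma_i$, this gives $\Sigma_i\le\frac C{1+C}\Sigma_{i-1}$. Hence there is $\eta>0$ with $a_j\le CM^{-\eta(p-1)(j-i)}a_i$ for $j\ge i$, that is,
\[
\rho_i/\rho_j\le CM^{(j-i)(p'-N/2-\eta)} .
\]
By \eqref{n3}, $1/\beta:=p'-N/2-\eta$ is at least one. The last inequality is $(S_\beta)$ for $s=\rho_j$, $t=\rho_i$. It extends to all $0<s\le t\le\rho_0$, because $U$ is monotone and changes by the factor $M$ between consecutive points $\rho_j$. Finally $p_\beta'=p'-\eta$, so $p<p_\beta$.
\end{proof}

\subsection{A weak Harnack inequality for all kernels}

The obstruction in Theorem \ref{converse} disappears if the average in time is adapted to the kernel. The function
\[
\phi(\lambda)=\lambda\hat k(\lambda)=k(\infty)+\int_{(0,\infty)}(1-e^{-\lambda s})\,(-dk(s))
\]
is a Bernstein function. So $e^{-\sigma\phi}$ is the Laplace transform of a positive measure $\pi_\sigma$ on $[0,\infty)$ of mass at most one \cite{SSV}.

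\begin{theorem}\label{all}
Let $k$ be of type $\PC$, assume (H1)--(H3), and let $u\ge0$ be a weak supersolution in $(0,T)\times B_r$ with $u_0\ge0$ and $f=0$. Then, for $\delta\in(0,1)$ and a.a.\ $(t,x)\in(0,T)\times B_{\delta r}$,
\[
\int_{[0,t)}\frac1{|B_{\delta r}|}\int_{B_{\delta r}}u(t-s,y)\,dy\,\pi_{r^2}(ds)\le C(N,\nu,\Lambda,\delta)\,u(t,x).
\]
\end{theorem}

\begin{proof}
By scaling, let $r=1$. Let $y_n\in X$ solve $(\Dn+\cA)y_n=\divv(h_n*[ADu]-ADu)$. Then $u_n=u-y_n\to u$ in $L_2$. By \eqref{reg}, $u_n$ satisfies \eqref{eqn} with $F\ge0$ and nonnegative boundary values. By the maximum principle, the associated $V$ is nonnegative and $V(0)\ge P_{\sigma_n}V(-\sigma_n)$. By \eqref{rec}, $V(-\sigma_n)$ is independent of $\sigma_n$. So (P2) and Lemma \ref{rep} give
\[
u_n(t,x)\ge c\,\mathbb P\big(\tfrac12\le\sigma_n\le2\big)\Big(h_n^{*n}*\int_{B_\delta}u_n\,dy\Big)(t),\qquad x\in B_\delta .
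\]
The probability tends to one, since $\sigma_n$ has mean one and variance $1/n$. The Laplace transforms $(1+\phi/n)^{-n}$ tend to $e^{-\phi}$, so $h_n^{*n}\to\pi_1$ vaguely. We pass to the limit in the sense of distributions.
\end{proof}

\section{Proof of the H\"older regularity}

\subsection{Proof of Theorem \ref{holder}}

Let $r=\rho=1$, so that $U(1)\ge1$. Put $M=\|u\|_{L_\infty}+\|u_0\|_\infty$ and $\mathcal M=M+[f]_1$. In this subsection the constants depend only on $N,\nu,\Lambda,a,q$.

{\bf Removal of the initial datum.} Let $\chi(t)=\min\{t,1\}$ and $v=\chi u$. By \eqref{reg},
\[
\Dn v-\divv(ADv)=F_n+\divv R_n,\qquad F_n=\chi\,(h_n*f)+g_n,
\]
where $R_n=\chi\,(h_n*[ADu]-ADu)\to0$ in $L_2$ and
\[
g_n(t)=\chi(t)k_n(t)u_0+\int_0^tnh_n(s)\big(\chi(t)-\chi(t-s)\big)u(t-s)\,ds .
\]
The equation shows that $F_n\in X'$. We have $nh_n=-\dot k_n$ and $0\le\chi(t)-\chi(t-s)\le\chi(s)$. Integration by parts and Lemma \ref{ker}(i) give
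\[
|g_n(t)|\le M\int_0^t\dot\chi\,k_n\,ds\le M(1*k)(1)\le2M .
\]
Let $y_n\in X$ solve $(\Dn+\cA)y_n=\divv R_n$, and put $v_n=v-y_n$. Then $v_n\to v$ in $L_2$. Moreover $v_n$ satisfies \eqref{eqn} with $F=F_n$, and its boundary values are bounded by $M$.

{\bf Estimate along a path.} Let $V=V^t$ be the function \eqref{defV} associated with $v_n$, and put
\[
Y=M+\Big(\int_0^\infty c_0e^{-c_0\sigma}\|F_n(t-S_\sigma)\|_q^a\,d\sigma\Big)^{1/a}.
\]
By \eqref{src2}, $(\E Y^a)^{1/a}\le C\mathcal M$ for a.a.\ $t$. Split $V$ into the solution with the same boundary values and no source, and the solution with the same source and zero boundary values. The first is bounded by $M$. For the second we use Duhamel's formula, (P1) and \eqref{src1}. For $\sigma\ge0$ this gives
\[
\|V(-\sigma)\|_\infty\le M+C\int_0^\infty s^{-\frac N{2q}}e^{-c_0s}\|F_n(t-S_{\sigma+s})\|_q\,ds\le Ce^\sigma Y .
\]
Using (P3) for $\sigma\le1/4$ and this bound for $\sigma>1/4$, we obtain
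\begin{equation}\label{path}
|V(0,x)-V(-\sigma,y)|\le CYe^\sigma\big(|x-y|+\sigma^{1/2}\big)^\gamma,\qquad\sigma\ge0,\quad x,y\in B_{1/2}.
\end{equation}

{\bf Regularity in space.} Take $\sigma=0$ in \eqref{path}, take expectations, use Lemma \ref{rep}, and let $n\to\infty$. We get
\begin{equation}\label{space}
|v(t,x)-v(t,y)|\le C\mathcal M|x-y|^\gamma\qquad\text{for a.a. }t\in(0,T),\ x,y\in B_{1/2}.
\end{equation}

{\bf Regularity in time.} Let $2a'\le\theta<n$ and $b_j=\frac\theta n(1-\frac\theta n)^{j-1}$ for $j\ge1$. Then $\sum b_j=1$, and $\sum b_jh_n^{*j}=h_\theta$ by Lemma \ref{ker}(ii). By Lemma \ref{rep},
\[
v_n(t)-(h_\theta*v_n)(t)=\sum_{j\ge1}b_j\,\E\big(V(0)-V(-\sigma_j)\big).
\]
The mixture of the laws of $\sigma_j$ with weights $b_j$ has density $\theta e^{-\theta\sigma}$. So by \eqref{path} and H\"older's inequality, the right-hand side is bounded on $B_{1/2}$ by
\[
C(\E Y^a)^{1/a}\Big(\int_0^\infty\sigma^{a'\gamma/2}e^{a'\sigma}\theta e^{-\theta\sigma}d\sigma\Big)^{1/a'}\le C\mathcal M\theta^{-\gamma/2}.
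\]
Letting $n\to\infty$, we find that $z_\theta=v-h_\theta*v$ satisfies
\begin{equation}\label{time}
\|z_\theta\|_{L_\infty((0,T)\times B_{1/2})}\le C\mathcal M\theta^{-\gamma/2},\qquad\theta\ge2a' .
\end{equation}
By \eqref{space} and continuity of translation in $L_1$, the functions $h_\theta*v$ are continuous on $[0,T]\times B_{1/2}$. By \eqref{time} they converge uniformly as $\theta\to\infty$, so $v$ has a continuous representative. The equation for $h_\theta$ gives $v=z_\theta+\theta\,l*z_\theta$. Therefore
\[
|v(t,x)-v(s,x)|\le C\mathcal M\theta^{-\gamma/2}\big(2+\theta\,\omega_T(|t-s|)\big).
\]
If $\omega_T(|t-s|)\le1/(2a')$, we choose $\theta=1/\omega_T(|t-s|)$ and obtain the bound $C\mathcal M\,\omega_T(|t-s|)^{\gamma/2}$. Otherwise this bound follows from $|v|\le M$. Since $v=u$ for $t\ge1$, this and \eqref{space} prove \eqref{H}. \qed

\subsection{Local boundedness}

Global bounds under the following condition on $l$ were proved in \cite{Zbd}. We need an interior version.

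\begin{prop}\label{loc}
Assume (H1)--(H3) and $l\in L_p((0,T))$ for some $p>1$. Then every weak solution with bounded $u_0$ and $f$ is bounded on $(0,T)\times\Omega'$ for each $\Omega'\Subset\Omega$.
\end{prop}

\begin{proof}
We work in a ball, scaled to $B_1$. By Lemma \ref{bdd}(ii) we may assume $u_0=0$ and $f=0$. Let $\psi\in C_c^\infty(B_{7/8})$ equal one on $B_{3/4}$. Then $\psi u=Gg$, where
\[
g=-(ADu|D\psi)-\divv(uAD\psi).
\]
This source vanishes in $B_{3/4}$, and $\|g(t)\|_{H^{-1}}\le C\|u(t)\|_{H^1(B_{7/8})}$. Let $V$ be associated with the approximation $w_n$ of $Gg$ for $g_n=h_n*g$. By (P4), the energy inequality and Poincar\'e's inequality,
\[
\|V(0)\|_{L_\infty(B_{1/2})}^2\le C\int_0^\infty\big(h_n*\|g\|_{H^{-1}}^2\big)(t-S_\sigma)\,d\sigma .
\]
Taking expectations, using \eqref{occ0} and letting $n\to\infty$, we get
\[
\|u(t)\|_{L_\infty(B_{1/2})}^2\le C\big(l*\|u\|_{H^1(B_{7/8})}^2\big)(t).
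\]
Now let $\zeta\in C_c^\infty(B_1)$ equal one on $B_{7/8}$. Test \eqref{reg} with $\zeta^2u(t)$ and convolve with $l$. By \eqref{mass}, $2u\,\Dn u\ge\Dn(u^2)$, and $l*\Dn(u^2)=h_n*u^2\ge0$. In the limit $n\to\infty$ we obtain $l*\int(ADu|D(\zeta^2u))\,dx\le0$. Hence $l*\|\zeta Du\|_2^2\le C\,l*\|u\|_2^2$, and so
\[
\|u(t)\|_{L_\infty(B_{1/2})}^2\le C\big(l*\|u\|_{L_2(B_1)}^2\big)(t).
\]
Applying this on $j$ successively halved balls gives $\|u(t)\|^2_{L_\infty(B_{2^{-j}})}\le C_j\,(l^{*j}*\|u\|_2^2)(t)$. By Young's inequality, $l^{*j}$ is bounded on $(0,T)$ once $j\ge p'$.
\end{proof}

\subsection{Proof of Theorem \ref{char}}\label{secchar}

The conditions in (i) and (ii) are sufficient by Theorem \ref{holder}. For nonincreasing $l$ we have $\omega_T\asymp U$ and $l(s)\le U(s)/s$. With H\"older's inequality, this gives the last assertion of (ii).

For (iii), the averages $l_j=2^j\,l*\mathbf 1_{(0,2^{-j})}$ satisfy $\|l-l_j\|_{L_1((0,T))}\le C2^{-j\ve}$ and $l_j\le2^jU(T)$ on $(0,T)$. So $\sum_j(l_{j+1}-l_j)$ converges in $L_p((0,T))$ for $1<p<1+\ve$. Thus $l\in L_p((0,T))$, and we may combine Proposition \ref{loc} with Theorem \ref{holder}.

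It remains to prove necessity. We no longer assume that $k$ is of type $\PC$. Still, $\phi$ is a nonzero Bernstein function, so $1/\phi$ is the Laplace transform of a positive Radon measure $\mathsf U$ on $[0,\infty)$ \cite{SSV}. Then $k*\mathsf U=1$ a.e. For a Borel function $b:(0,\infty)\to[1,2]$ put
\[
u(t,x)=\tfrac12x_1^2+(\mathsf U*b)(t),\qquad u_0(x)=\tfrac12x_1^2,\qquad A(t,x)=b(t)I .
\]
Since $k*(u-u_0)=1*b$ and $\divv(ADu)=b$, we have $u\in\mathcal S(k)$ for every $T$.

Suppose all members of $\mathcal S(k)$ have continuous representatives. By linearity, so does $\mathsf U*g$ on $(0,\infty)$, for every bounded Borel function $g$. If $\mathsf U$ is not absolutely continuous, there is a compact null set $Z\subset[0,T_0]$ with $m=\mathsf U(Z)>0$. Choose an open set $O\subset(0,\infty)$ of arbitrarily small measure that contains $t-Z$ for all rational $t>T_0$. The function $\mathsf U*\mathbf 1_O$ is lower semicontinuous and is at least $m$ at these rationals. So it exceeds $m/2$ on a dense open subset of $(T_0,T_0+1)$, and its continuous representative is at least $m/2$ on the whole interval. But its integral there is at most $|O|\,\mathsf U([0,T_0+1])$, a contradiction. Hence $\mathsf U=l\,dt$, and $k$ is of type $\PC$. This proves (i).

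Finally, suppose all members of $\mathcal S(k)$ are locally H\"older continuous, and fix $T$. Then $l*g$ is H\"older continuous near $T$ for every $g\in L_\infty((0,T))$, extended by zero. The linear functional
\[
\Psi_s(g)=(l*g)(T)-(l*g)(T-s)
\]
on $L_\infty((0,T))$ has norm $\omega_T(s)$. The closed, convex, symmetric sets
\[
\{g:\ |\Psi_s(g)|\le js^{1/j}\text{ for }0<s<\min\{1,T\}\},\qquad j\in\mathbb N,
\]
cover $L_\infty((0,T))$. By Baire's theorem, one of them contains a ball about zero. For this $j$ we have $\omega_T(s)=O(s^{1/j})$, which proves (ii). \qed

\begin{thebibliography}{99}
{\footnotesize
\bibitem{ACV} Allen, M.; Caffarelli, L.; Vasseur, A.: A parabolic problem with a fractional time derivative. Arch. Ration. Mech. Anal. {\bf 221} (2016), 603--630.
\bibitem{Ar} Aronson, D. G.: Non-negative solutions of linear parabolic equations. Ann. Scuola Norm. Sup. Pisa (3) {\bf 22} (1968), 607--694.
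\bibitem{CKKW} Chen, Z.-Q.; Kim, P.; Kumagai, T.; Wang, J.: Heat kernel estimates for time fractional equations. Forum Math. {\bf 30} (2018), 1163--1192.
\bibitem{CN} Cl\'ement, Ph.; Nohel, J. A.: Asymptotic behavior of solutions of nonlinear Volterra equations with completely positive kernels. SIAM J. Math. Anal. {\bf 12} (1981), 514--534.
\bibitem{DKSZ} Dier, D.; Kemppainen, J.; Siljander, J.; Zacher, R.: On the parabolic Harnack inequality for non-local diffusion equations. Math. Z. {\bf 295} (2020), 1751--1769.
\bibitem{GLS} Gripenberg, G.; Londen, S.-O.; Staffans, O.: {\em Volterra integral and functional equations.} Cambridge University Press, 1990.
\bibitem{JK} Johnston, I.; Kolokoltsov, V.: Green's function estimates for time fractional evolution equations. arXiv:1906.12157.
\bibitem{KM} Kassmann, M.; Mimica, A.: Intrinsic scaling properties for nonlocal operators. J. Eur. Math. Soc. {\bf 19} (2017), 983--1011.
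\bibitem{Ko} Kolokoltsov, V. N.: Chronological operator-valued Feynman--Kac formulae for generalized fractional evolutions. arXiv:1705.08157.
\bibitem{KRZ1} Kubica, A.; Ryszewska, K.; Zacher, R.: H\"older continuity of weak solutions to evolution equations with distributed order fractional time derivative. arXiv:2305.15034.
\bibitem{KRZ2} Kubica, A.; Ryszewska, K.; Zacher, R.: H\"older regularity for nonlocal in time subdiffusion equations with general kernel. arXiv:2409.04841.
\bibitem{LSU} Ladyzenskaja, O. A.; Solonnikov, V. A.; Uralceva, N. N.: {\em Linear and quasilinear equations of parabolic type.} American Mathematical Society, 1968.
\bibitem{Pr} Pr\"uss, J.: {\em Evolutionary integral equations and applications.} Birkh\"auser, 1993.
\bibitem{RZ} Ryszewska, K.; Zacher, R.: On the Harnack inequality for time-fractional and more general non-local in time subdiffusion equations. arXiv:2510.17992.
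\bibitem{SSV} Schilling, R. L.; Song, R.; Vondra\v{c}ek, Z.: {\em Bernstein functions.} Second edition, De Gruyter, 2012.
\bibitem{Zhol} Zacher, R.: A De Giorgi--Nash type theorem for time fractional diffusion equations. Math. Ann. {\bf 356} (2013), 99--146.
\bibitem{Zhar} Zacher, R.: A weak Harnack inequality for fractional evolution equations with discontinuous coefficients. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 12} (2013), 903--940.
\bibitem{Zbd} Zacher, R.: Boundedness of weak solutions to evolutionary partial integro-differential equations with discontinuous coefficients. J. Math. Anal. Appl. {\bf 348} (2008), 137--149.
}
\end{thebibliography}
\end{document}
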